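\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Termination of arbitrary MMP on analytic spaces]{Termination of arbitrary minimal model programs for polarized log canonical pairs on complex analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}

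\begin{abstract}
We study the termination of the minimal model program, without scaling, for lc pairs on projective morphisms between complex analytic spaces. We prove that every minimal model program terminates if the boundary contains a relatively ample divisor, or if the anti-log canonical divisor is log big. In the first case there are only finitely many programs. More generally, an arbitrary minimal model program passes through only finitely many pairs satisfying a bigness condition on their lc strata.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fujino \cite{Fuj22} extended the results of \cite{BCHM} to projective morphisms $\pi\colon X\to Y$ between complex analytic spaces. In his framework one fixes a compact subset $W\subset Y$ and assumes the following property (P).
\begin{itemize}
\item[(P1)] $X$ is a normal analytic variety.
\item[(P2)] $Y$ is Stein.
\item[(P3)] $W$ has a fundamental system of Stein open neighborhoods.
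\item[(P4)] Every analytic subset of a neighborhood of $W$ meets $W$ in finitely many connected components.
\end{itemize}
A minimal model program (MMP) over $Y$ around $W$ contracts extremal rays of $\overline{\rm NE}(X/Y;W)$, and $Y$ may be shrunk around $W$ at each step.

Enokizono and Hashizume \cite{EH24} developed this theory for log canonical (lc) pairs. They proved that an MMP with scaling of an ample divisor, run on a dlt model, terminates in two situations. In the first, the boundary contains a $\pi$-ample divisor (\cite[Theorem 1.1]{EH24}). In the second, the pair $(X,B)$ can be completed to an lc pair $(X,B+A)$ with $K_X+B+A\sim_{\R,\,Y}0$ (\cite[Theorem 1.2]{EH24}). After Fujino \cite{Fuj25} constructed lc flips, they obtained a terminating MMP with scaling on the lc pair itself, and they reduced the existence of good minimal models to the case of projective varieties \cite{EH26}.

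The purpose of this paper is to allow an arbitrary extremal ray at every step. Our main results are as follows. We do not assume $\Q$-factoriality, and boundaries have real coefficients.

\begin{thm}[cf.~{\cite[Theorem 1.1]{EH24}}, {\cite{HH26}}]\label{thm-ample}
Let $\pi\colon X\to Y$ be a projective morphism and $W\subset Y$ a compact subset satisfying {\rm (P)}. Let $(X,B+A)$ be an lc pair, where $B\geq0$ and $A\geq 0$ are $\R$-divisors and $A$ is $\pi$-ample. Then every $(K_X+B+A)$-MMP over $Y$ around $W$ terminates, and one that cannot be continued ends with a good minimal model or a Mori fiber space.

Moreover, up to isomorphism and shrinking $Y$ around $W$, there are only finitely many such MMP. In particular, their lengths are bounded, and all of them can be represented over a single neighborhood of $W$.
\end{thm}

An {\em lc stratum} of an lc pair $(X,\Delta)$ is $X$ or an lc center. We only consider strata that meet $\pi^{-1}(W)$. An $\R$-Cartier divisor is {\em log big} if its pullback to the normalization $V^\nu$ of every lc stratum $V$ is big over $Y$.

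\begin{thm}[cf.~{\cite[Theorem 1.2]{EH24}}]\label{thm-anti}
Let $\pi\colon X\to Y$ be a projective morphism and $W\subset Y$ a compact subset satisfying {\rm (P)}. Let $(X,B)$ be an lc pair such that $-(K_X+B)$ is log big. Then every $(K_X+B)$-MMP over $Y$ around $W$ terminates.
\end{thm}

This applies when $K_X+B+A\sim_{\R,\,Y}0$ and $A$ is log big, with no condition on the singularities of $(X,B+A)$. It also applies whenever $\pi$ is generically finite on every lc stratum, for example to all klt pairs over a bimeromorphic base.

Both theorems follow from one technical result. We say that an lc stratum $V$ of $(X,\Delta)$ is {\em of big type} if there are a real number $c$ and an $\R$-Cartier divisor $A$ such that
\[
0\leq A\leq\Delta,\qquad V\not\subset\Supp A,\qquad\text{and}\qquad \bigl(A+c(K_X+\Delta)\bigr)|_{V^\nu}\ \text{is big over $Y$.}
\]
The number $c$ may have either sign, and $c$ and $A$ may depend on $V$. The pair is {\em of log big type} if all its lc strata are of big type. This holds, for instance, if $K_X+\Delta$ is log big.

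\begin{thm}[cf.~{\cite[Theorem 1.3]{EH24}}]\label{thm-key}
Let $\pi\colon X\to Y$ be a projective morphism and $W\subset Y$ a compact subset satisfying {\rm (P)}. Let $(X,\Delta)$ be an lc pair, and let
\[
(X,\Delta)=(X_0,\Delta_0)\dashrightarrow(X_1,\Delta_1)\dashrightarrow\cdots\dashrightarrow(X_i,\Delta_i)\dashrightarrow\cdots
\]
be an arbitrary $(K_X+\Delta)$-MMP over $Y$ around $W$. Then $(X_i,\Delta_i)$ is of log big type for only finitely many $i$.
\end{thm}

We give two applications. The first replaces ``there exists an MMP with scaling'' in \cite[Theorem 1.1]{EH26} by ``every MMP with scaling''.

\begin{cor}\label{cor-scaling}
Let $\pi\colon X\to Y$ and $W$ be as above, and let $(X,\Delta)$ be an lc pair. Suppose that $K_X+\Delta$ is not $\pi$-pseudo-effective, or that $(X,\Delta)$ has a log minimal model over $Y$ around $W$ after shrinking $Y$. Then every $(K_X+\Delta)$-MMP over $Y$ around $W$ with scaling of a $\pi$-ample $\R$-divisor terminates.
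\end{cor}

The hypothesis holds in both situations of \cite{EH24}. Granting the existence of good minimal models for projective lc pairs (\cite{OAIa}, see also \cite{HL26}), it always holds by \cite[Theorem 1.7]{EH26}. We do not use this fact. The second application needs neither (P) nor the extremality of the steps.

\begin{cor}\label{cor-global}
Let $X\to Y$ be a projective morphism to an arbitrary complex analytic space, and let $(X,\Delta=B+A)$ be an lc pair with $B\geq0$, $A\geq0$, and $A$ ample over $Y$. Put $X_0=X$. For $i\geq0$, let $X_i\to Z_i\leftarrow X_{i+1}$ be bimeromorphic morphisms over $Y$ between normal analytic varieties projective over $Y$, and let $\Delta_i$ be the strict transform of $\Delta$. Suppose that $X_{i+1}\to Z_i$ is small and that $-(K_{X_i}+\Delta_i)$ and $K_{X_{i+1}}+\Delta_{i+1}$ are ample over $Z_i$. Then, for any compact subset of $Y$, all but finitely many $X_i\to Z_i$ are biholomorphic over a neighborhood of it.
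\end{cor}

In the algebraic setting, Hashizume \cite{Has26} proved the termination of every MMP, and the finiteness of the models that occur, for projective klt pairs $(X,\Delta)$ such that $\Delta$ or $K_X+\Delta$ is big. His proof uses the bound on Cartier indices by Han, Qi, and Zhuang \cite{HQZ25}, the finiteness of minimal models in \cite{BCHM}, and an induction on the bases of Mori fiber spaces. Hu and Huang \cite{HH26} proved the termination of every MMP for lc pairs over a quasi-projective variety whose boundary contains an ample divisor, and they deduced termination with ample scaling. Theorem \ref{thm-ample} and Corollary \ref{cor-scaling} extend these results to analytic bases. To our knowledge, Theorems \ref{thm-anti} and \ref{thm-key} are new for non-klt pairs even when $Y$ is a point. In these theorems the augmented base locus may contain lc centers, so the usual perturbation to a boundary with an ample part is not available.

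Our method differs from that of \cite{Has26} and needs no bound on Cartier indices. At a point of each flipped locus, we pass to a local cover on which a fixed finite set of divisors becomes Cartier. The boundedness of minimal log discrepancies, recently proved by Landi \cite{Lan26}, gives a valuation of bounded log discrepancy on this cover. The orders of the fixed divisors along this valuation on the initial model and on the current model differ by integers, and bigness bounds these integers. Hence they are constant along a subsequence. This contradicts an elementary Noetherian property of valuations of bounded log discrepancy (Proposition \ref{prop-noether}). Integral valuations coming from local covers were used to study termination with scaling by OpenAI \cite{OAIb} and by Hacon and Wang \cite{HW26}. The induction on lc centers follows the special termination of Shokurov and Fujino \cite{Fuj07}.

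The termination of an arbitrary MMP is expected for all lc pairs. We do not prove this, even in the situation of \cite[Theorem 1.2]{EH24} when $A$ is not log big. Bigness enters the proof of Theorem \ref{thm-key} only through the bound on the integers mentioned above.

The paper is organized as follows. Section \ref{sec2} fixes conventions and bounds minimal log discrepancies of analytic germs. Section \ref{sec3} collects properties of the MMP. Section \ref{sec4} studies vanishing orders of bounded log discrepancy. Section \ref{sec5} contains the proofs of the main results.

\section{Preliminaries}\label{sec2}

We use the terminology of \cite{Fuj22} and \cite{EH24}. We write $\ld$ for the log discrepancy, that is, the discrepancy plus one.

\subsection{Germs over a compact set}\label{subsec-germ}

Fix $Y$ and $W$ satisfying (P2)--(P4). Except in local arguments, all spaces are projective over a neighborhood of $W$, and we shrink this neighborhood without mention. For such a space $T$, we denote the inverse image of $W$ by $T_W$. Analytic subsets and divisors of $T$ are regarded as germs along $T_W$. The members of a sequence of germs need not be defined over a common neighborhood of $W$.

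Applying \cite[Lemma 2.6]{EH24} to normalizations, we see that every germ of an analytic subset is a finite union of irreducible germs. Moreover, if $Z$ is an irreducible germ and a germ $Z'$ does not contain $Z$, then $\dim(Z\cap Z')<\dim Z$. Prime divisors and lc strata always mean non-empty irreducible germs. An lc pair has finitely many lc strata (\cite[Lemma 2.17]{EH24}). As in \cite[Remark 3.7]{EH24}, when we study an MMP on $X$ we may assume that $\pi$ is a contraction and $W$ is connected, so that the germ $X$ is irreducible.

Every $\R$-Cartier divisor is a finite real combination of Cartier divisors, and every Cartier divisor is a difference of two divisors that are very ample over $Y$. Thus, by Cartan's Theorem A, a Cartier divisor is linearly equivalent to one whose support does not contain a given irreducible germ. The same holds for $\R$-Cartier divisors and $\R$-linear equivalence.

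An $\R$-Cartier divisor $G$ on a normal irreducible germ $V$ is {\em big over $Y$} if $G\sim_\R H+M$ with $H$ ample over $Y$ and $M\geq0$. Equivalently, $G$ is big on an analytically sufficiently general fiber of $V$ over its image in $Y$. Bigness is preserved by adding an effective divisor, and it can be checked after a bimeromorphic pullback.

\subsection{Negativity lemma}

\begin{lem}\label{lem-neg}
Let $\phi\colon X\dashrightarrow X'$ be a bimeromorphic contraction over $Y$, and let $p\colon\Gamma\to X$ and $q\colon\Gamma\to X'$ be the projections from a normal common model. Let $N$ be an $\R$-Cartier divisor on $X$ such that $N'=\phi_*N$ is $\R$-Cartier. If $N$ is nef over $W$, then $q^*N'\geq p^*N$. If $\phi$ is small, then $N\equiv_W0$ if and only if $N'\equiv_W0$.
\end{lem}

\begin{proof}
The divisor $p^*N-q^*N'$ is $q$-exceptional and nef over $X'_W$, so the first assertion follows from \cite[Corollary 2.16]{EH24}. For the second, apply the first to $\pm N$ and $\phi$, and to $\pm N'$ and $\phi^{-1}$.
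\end{proof}

\subsection{Minimal log discrepancy}

By \cite[Theorem 1.1]{Lan26}, the minimal log discrepancy is lower semicontinuous on the closed points of a klt variety. It equals the dimension at smooth points. This gives the following statement.

\begin{thm}[\cite{Lan26}]\label{thm-landi}
Let $X$ be a klt complex algebraic variety of dimension $d\geq1$, and let $x\in X$ be a closed point. Then some prime divisor over $X$ with center $x$ has log discrepancy at most $d$.
\end{thm}

We only need the case where $K_X$ is Cartier, and any bound depending only on $d$ would suffice. Such a bound also follows from \cite[Theorem 3.1]{OAIb}, quoted as \cite[Theorem 4.1]{HW26}, applied to trivial groups. We pass to analytic germs by approximation. An equivariant version of this approximation is \cite[Proposition 4.2]{HW26}.

\begin{prop}\label{prop-mld}
Let $(X,x)$ be a klt complex analytic germ of dimension $d\geq1$ such that $K_X$ is Cartier. Then some prime divisor over $X$ with center $x$ has log discrepancy at most $d$.
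\end{prop}

\begin{proof}
We may assume that $X$ is singular at $x$, so $d\geq2$. Take a projective log resolution $T\to X$ with exceptional divisors $E_j$. Then $K_T\sim\sum k_jE_j$, where the discrepancies $k_j$ are non-negative integers. For an irreducible closed subset $Z$ of the fiber over $x$, put
\[
m(Z)=d-\dim Z+\sum_{E_j\supset Z}k_j.
\]
Every prime divisor with center $Z$ on $T$ has log discrepancy at least $m(Z)$ over $X$, and the blow-up of $Z$ gives one with equality. So we have to show that $m(Z)\leq d$ for some $Z$.

Let $P=\C\{t_1,\dots,t_d\}\subset\OO_{X,x}$ be a Noether normalization, with maximal ideal $\mathfrak m$. By relative GAGA, we regard $T$ as a regular closed subscheme of some $\mathbb P^N_P$. We fix the following data.
\begin{enumerate}[(a)]
\item A finite affine open cover of $\mathbb P^N_P$, a system of $N$ equations of $T$ on each chart, and transition matrices between these systems.
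\item Local equations of the Cartier divisors $E_j$ on $T$.
\item An isomorphism $\det\mathcal N_T\otimes\OO_T(-N-1)\simeq\OO_T(\sum k_jE_j)$, where the normal bundle $\mathcal N_T$ is given by the matrices in (a).
\item A system of parameters $f_1,\dots,f_d$ of $P$ such that $f_1$ and $f_2$ vanish on every $E_j$. Then $T$ is finite over the open set $\{f_1\neq0\}$.
\end{enumerate}
These data, including the vanishing and the finiteness in (d), descend to a finitely generated $\C[t_1,\dots,t_d]$-subalgebra of $P$. Let $P^h$ be the henselization of $\C[t_1,\dots,t_d]$ at the origin, and take $k\gg0$. By Artin approximation \cite[Theorem 1.10]{Art69}, the subalgebra has a homomorphism to $P^h$ that agrees with the inclusion modulo $\mathfrak m^k$. Base change gives $T'\subset\mathbb P^N_{P^h}$, $E'_j$, and $f'_1,\dots,f'_d$.

The schemes $T$ and $T'$ have the same closed fiber, on which $E_j$ and $E'_j$ cut out the same subset. At the closed points of this fiber, the equations in (a) and (b) have the same differentials as their approximations. Hence $T'$ is regular and connected of dimension $d$, and $\sum E'_j$ has simple normal crossings. By (c) and adjunction, $K_{T'}\sim\sum k_jE'_j$.

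Since $k$ is large, $f'_1,\dots,f'_d$ is a system of parameters and $f'_1$ is not identically zero on $T'$. Let $T'\to X'\to\Spec P^h$ be the Stein factorization. By (d), the morphism $T'\to X'$ is birational and every $E'_j$ is exceptional. It follows that $K_{X'}\sim0$ and $K_{T'/X'}=\sum k_jE'_j$. The normal local scheme $X'$ is finite over $P^h$, so it is the henselization of a klt algebraic variety at a closed point. Its minimal log discrepancy at this point is again $\min_Zm(Z)$. We conclude by Theorem \ref{thm-landi}.
\end{proof}

\section{Fundamental results of minimal model program}\label{sec3}

\subsection{Steps of log MMP}

We recall \cite[Definition 3.5]{EH24}. A step of an MMP for an lc pair $(X,\Delta)$ over $Y$ around $W$ is a diagram
\[
X\xrightarrow{\ f\ }Z\xleftarrow{\ f'\ }X'
\]
of bimeromorphic morphisms between normal varieties projective over $Y$ with the following properties. The morphism $f$ contracts a $(K_X+\Delta)$-negative extremal ray of $\overline{\rm NE}(X/Y;W)$, the induced map $\phi\colon X\dashrightarrow X'$ is a bimeromorphic contraction, and $-(K_X+\Delta)$ and $K_{X'}+\Delta'$ are ample over $Z$, where $\Delta'=\phi_*\Delta$. An MMP is a finite or infinite sequence of steps.

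By the cone and contraction theorem \cite{Fuj24} and the existence of lc flips (\cite[Theorem 1.7]{Fuj25}, \cite[Theorem 2.5]{EH26}), every negative extremal ray defines either a Mori fiber space or a step. As a germ over $W$, the step is determined by the ray.

Let $\Gamma$ be the normalized graph of $\phi$, with morphisms $p$, $q$, and $h$ to $X$, $X'$, and $Z$. Let $C\subset Z$ be the locus over which $h$ is not biholomorphic, and put
\[
F=p^*(K_X+\Delta)-q^*(K_{X'}+\Delta').
\]
Then $C$ meets $Z_W$, and $f$ and $f'$ are biholomorphic over $Z\setminus C$. We say that the step {\em avoids} an analytic subset $V\subset X$ if $f(V)\cap C\cap Z_W=\emptyset$.

\begin{lem}\label{lem-step}
We have $F\geq0$ and $\Supp F=h^{-1}(C)$. In particular, the log discrepancy of a prime divisor does not decrease under the step, and it increases exactly when its center on $Z$ lies in $C$.
\end{lem}

\begin{proof}
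The divisor $F$ is $h$-exceptional and $-F$ is $h$-ample, so $F\geq0$ by the negativity lemma. Every point of $h^{-1}(C)$ lies on a curve contracted by $h$. Such a curve has negative intersection with $F$, so it lies in $\Supp F$. The opposite inclusion is clear.
\end{proof}

Consequently, every lc stratum of $(X',\Delta')$ is the strict transform of an lc stratum of $(X,\Delta)$ that is not mapped into $C$.

\subsection{Lift of MMP}

Let $(X_0,\Delta_0)\dashrightarrow(X_1,\Delta_1)\dashrightarrow\cdots$ be an MMP. We write $Z_i$, $C_i$, and $F_i$ for the objects attached to the step $X_i\dashrightarrow X_{i+1}$. We use the following two facts.
\begin{itemize}
\item The strict transform of an $\R$-Cartier divisor under a step is $\R$-Cartier (\cite[Theorem 3.9]{EH24}).
\item There are dlt blow-ups $g_i\colon(\widetilde X_i,\widetilde\Delta_i)\to(X_i,\Delta_i)$, with $\widetilde X_i$ being $\Q$-factorial over $W$, such that each $\widetilde X_i\dashrightarrow\widetilde X_{i+1}$ is a finite $(K_{\widetilde X_i}+\widetilde\Delta_i)$-MMP (\cite[Subsection 3.7]{EH24}). Here $g_i$ is crepant and its exceptional divisors lie in $\lfloor\widetilde\Delta_i\rfloor$.
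\end{itemize}
The second fact is stated in \cite{EH24} for an MMP with scaling, but the construction does not involve the scaling divisor. It is used in the present form in \cite[proof of Lemma 2.7]{EH26}, where one also finds the argument for (2) and (3) below.

\begin{lem}\label{lem-stable}
After we discard finitely many steps of an infinite MMP, the following hold for all $i$.
\begin{enumerate}[(1)]
\item The maps $X_i\dashrightarrow X_{i+1}$ and $\widetilde X_i\dashrightarrow\widetilde X_{i+1}$ are biholomorphic at the general points of all lc strata, and they induce bijections between the sets of lc strata. No lc stratum of $(X_i,\Delta_i)$ is mapped into $C_i$.
\item The map $X_i\dashrightarrow X_{i+1}$ is small.
\item The strict transform induces an isomorphism $N^1(X_i/Y;W)\to N^1(X_{i+1}/Y;W)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem-step}, the number of lc strata does not increase under a step, and it drops when a stratum is mapped into $C$. Applying this to the MMP and to its lift, we get (1).

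The finite number $\rho(\widetilde X_i/Y;W)$ does not increase, and it drops when a divisor is contracted. So we may assume that all $\widetilde X_i\dashrightarrow\widetilde X_{i+1}$ are small. Then every prime divisor on $X_i$ keeps its log discrepancy under the next step, and Lemma \ref{lem-step} gives (2). By Lemma \ref{lem-neg}, the map in (3) is well defined and injective. Since $\rho(X_i/Y;W)\leq\rho(\widetilde X_i/Y;W)$, it is bijective for $i\gg0$.
\end{proof}

\subsection{Positivity along log MMP}

\begin{lem}\label{lem-persist}
Let $(X,\Delta)$ be an lc pair. Let $A$ be an $\R$-Cartier divisor such that $0\leq A\leq\Delta$, $A$ is nef over $W$, and $\Supp A$ contains no lc center. Suppose that $A-c(K_X+\Delta)$ is log big for some $c\geq0$. Then every pair appearing in a $(K_X+\Delta)$-MMP is of log big type.
\end{lem}

\begin{proof}
Let $(X',\Delta')$ be such a pair, $A'$ the strict transform of $A$, and $V'$ an lc stratum of $(X',\Delta')$. Then $V'$ is the strict transform of an lc stratum $V$ of $(X,\Delta)$, and $X\dashrightarrow X'$ is biholomorphic at the general point of $V$. In particular, $V'\not\subset\Supp A'$. On the normalized graph, Lemmas \ref{lem-neg} and \ref{lem-step} give
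\[
q^*\bigl(A'-c(K_{X'}+\Delta')\bigr)\geq p^*\bigl(A-c(K_X+\Delta)\bigr).
\]
The support of the difference does not contain the strict transform of $V$. Restricting to this strict transform, we see that $A'-c(K_{X'}+\Delta')$ is big on the normalization of $V'$.
\end{proof}

The next lemma is a standard perturbation argument.

\begin{lem}\label{lem-rays}
Let $(X,\Delta)$ be an lc pair such that $K_X+\Delta\sim_\R K_X+B+A$, where $(X,B)$ is lc and $A$ is ample over $Y$. Then every pair $(X',\Delta')$ appearing in a $(K_X+\Delta)$-MMP has the same property. In particular, $\overline{\rm NE}(X'/Y;W)$ has finitely many $(K_{X'}+\Delta')$-negative extremal rays.
\end{lem}

\begin{proof}
It is enough to treat one step. Take an $\R$-divisor $H$ on $Z$, ample over $Y$, such that $A-f^*H$ is ample over $Y$. For $0<\delta\ll1$, both
\[
A-f^*H-\delta(K_X+\Delta)\qquad\text{and}\qquad A^+:=f'^*H+\delta(K_{X'}+\Delta')
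\]
are ample over $Y$. Choose $G\geq0$, $\R$-linearly equivalent to the first divisor, such that $(X,B+G)$ is lc. Then $K_X+B+G\sim_\R(1-\delta)(K_X+\Delta)-f^*H$. Put $B^+=\phi_*(B+G)$. The pullbacks of $K_X+B+G$ and $K_{X'}+B^+$ to $\Gamma$ differ by $(1-\delta)F\geq0$, so $(X',B^+)$ is lc. We also have $K_{X'}+\Delta'\sim_\R K_{X'}+B^++A^+$. The last assertion follows from the cone theorem \cite{Fuj24}.
\end{proof}

\section{Vanishing orders of bounded log discrepancy}\label{sec4}

In this section, $S$ is a normal irreducible germ over $W$ of dimension $d\geq1$.

\subsection{Definitions and basic properties}

We need vanishing orders along divisors over local covers of $S$. The following notion lets us compare them on different bimeromorphic models.

\begin{defn}\label{defn-test}
A {\em test} over $S$ is a triple $v=(U,E,\varphi)$, where $U$ is a connected complex manifold of dimension $d$, $E\subset U$ is a connected smooth hypersurface, and $\varphi\colon U\to S$ is a holomorphic map of generic rank $d$ such that $\varphi(E)\subset S_W$. We allow ourselves to replace $U$ by a smaller neighborhood of $E$, and to remove an analytic subset not containing $E$.

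For $\R$-Cartier divisors $G$ and $K_S+\Theta$ defined near $\varphi(E)$, we put
\[
v(G)=\coeff_E(\varphi^*G),\qquad \ld(v;S,\Theta)=1+\coeff_E\bigl(K_U-\varphi^*(K_S+\Theta)\bigr).
\]
Here $K_S$ and $K_U$ are defined by a local meromorphic $d$-form and its pullback. We omit $\Theta$ when it is zero.
\end{defn}

Let $S\dashrightarrow X$ be a meromorphic map over $Y$. Its composition with $\varphi$ is meromorphic, so it is holomorphic outside a subset of codimension two in $U$. We say that $v$ is {\em centered in} an analytic subset of $X$ if the general point of $E$ is mapped into it. If the support of an $\R$-Cartier divisor $G$ on $X$ does not contain the image of $S$, then $v(G)$ is defined by pullback. When $G\geq0$ we have $v(G)\geq0$, with strict inequality exactly when $v$ is centered in $\Supp G$.

In particular, $v$ is a test over every normal bimeromorphic model of $S$, and $\ld(v;S,\Theta)$ is invariant under crepant pullback. We use the same notation when $v=\ord_Q$ for a prime divisor $Q$ over $S$.

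\begin{lem}\label{lem-snc}
Let $v$ be a test over a non-singular germ $T$. Then $\ld(v;T)$ is a positive integer. If $\Sigma$ is a reduced divisor on $T$ and $v$ is not centered in the locus where $\Sigma$ fails to have simple normal crossings, then $v(\Sigma)\leq\ld(v;T)$.
\end{lem}

\begin{proof}
The number $\ld(v;T)-1$ is the order of the Jacobian of $\varphi$ along $E$. Near the image of a general point of $E$, the sheaf $\OO_T(K_T+\Sigma)$ is generated by a logarithmic $d$-form. Its pullback has at most a simple pole along $E$. Thus $\ld(v;T,\Sigma)\geq0$.
\end{proof}

\subsection{Integral tests}

\begin{prop}\label{prop-integral}
Let $s\in S_W$, and let $\Theta\geq0$ be an $\R$-divisor near $s$ such that $(S,\Theta)$ is klt at $s$. Let $L^1,\dots,L^r$ be $\Q$-Cartier Weil divisors near $s$. Then there is a test $v=(U,E,\varphi)$ over $S$ such that
\[
\varphi(E)=\{s\},\qquad \ld(v;S,\Theta)\leq d,\qquad v(L^k)\in\Z\quad(1\leq k\leq r).
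\]
\end{prop}

\begin{proof}
Take a small $\Q$-factorialization $S'$ of a neighborhood of $s$ (\cite[Theorem 1.24]{Fuj22}) and a point $s'\in S'$ over $s$. Near $s'$, the variety $S'$ is klt, the strict transform $\Theta'$ of $\Theta$ is $\R$-Cartier, and the pullbacks of the $L^k$ are $\Q$-Cartier Weil divisors. We successively take the index one covers for $K_{S'}$ and for these divisors. This gives a finite cover $(S'',s'')\to(S',s')$, \'etale in codimension one, on which all of them become Cartier. The germ $S''$ is klt by the ramification formula (cf.~\cite[Proposition 5.20]{KM98}).

By Proposition \ref{prop-mld}, some prime divisor on a resolution of $S''$ has center $s''$ and log discrepancy at most $d$. It defines a test $v$ over $S$ with $v(L^k)\in\Z$, and
\[
\ld(v;S,\Theta)=\ld(v;S')-v(\Theta')\leq\ld(v;S')=\ld(v;S'')\leq d.\qedhere
\]
\end{proof}

\subsection{Noetherian property}

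The proof of the next result uses the fact that a bounded integral log discrepancy can drop only finitely often under blow-ups. This fact is also used in \cite[proof of Proposition 3.2]{HW26}.

\begin{prop}\label{prop-noether}
Let $T$ be a non-singular irreducible germ over $W$. Let $v_1,v_2,\dots$ be tests over $T$ such that the numbers $\ld(v_i;T)$ are bounded, and let $G_1,G_2,\dots$ be germs of effective divisors on $T$. Then there are $j<i$ such that
\[
v_i(G_j)\leq v_j(G_j).
\]
\end{prop}

\begin{proof}
We use induction on an integer $b$ such that $\ld(v_i;T)\leq b$ for all $i$. The case $b=0$ is vacuous. We may freely pass to subsequences.

Among the irreducible germs $Z\subset T$ in which infinitely many $v_i$ are centered, choose one of minimal dimension. We may assume that all $v_i$ are centered in $Z$. By minimality and Subsection \ref{subsec-germ}, only finitely many $v_i$ are centered in any given germ of an analytic subset that does not contain $Z$.

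If $Z=T$, then $v_i(G_1)=0\leq v_1(G_1)$ for $i\gg0$.

Suppose that $Z$ is a divisor. After discarding finitely many terms, no $v_i$ is centered in the singular locus of $Z$. By Lemma \ref{lem-snc}, the integers $v_i(Z)$ lie between $1$ and $b$, so we may assume that they are all equal to $m$. Write $G_1=eZ+G'$, where $G'\geq0$ does not contain $Z$. For $i\gg0$ we have $v_i(G')=0$, and hence $v_i(G_1)=em\leq v_1(G_1)$.

Finally, suppose that $Z$ has codimension at least two. Take a projective resolution $\mu\colon T'\to T$ such that $\mu^{-1}(Z)$ is a divisor. All components of this divisor are exceptional, so they appear in $K_{T'/T}$. Thus
\[
\ld(v_i;T')=\ld(v_i;T)-v_i(K_{T'/T})\leq b-1,
\]
and we apply the induction hypothesis to $T'$ and the divisors $\mu^*G_i$.
\end{proof}

\section{Log MMP for lc pairs of log big type}\label{sec5}

\subsection{Special termination}

The following theorem treats one lc stratum. Unlike the usual special termination, it does not assume the termination of flips in lower dimensions.

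\begin{thm}\label{thm-special}
Let $(X_0,\Delta_0)\dashrightarrow(X_1,\Delta_1)\dashrightarrow\cdots$ be an infinite MMP over $Y$ around $W$ satisfying {\rm (1)--(3)} of Lemma \ref{lem-stable}. Let $V_0$ be an lc stratum of $(X_0,\Delta_0)$, let $V_i$ be its strict transform on $X_i$, and let $N_i$ be the union of the lc centers strictly contained in $V_i$. Suppose that
\begin{itemize}
\item for every $i$, the step $X_i\dashrightarrow X_{i+1}$ avoids $N_i$, and
\item $V_i$ is of big type for infinitely many $i$.
\end{itemize}
Then $X_i\dashrightarrow X_{i+1}$ avoids $V_i$ for all $i\gg0$.
\end{thm}

\begin{proof}
If $V_0$ is a point, the assertion follows from Lemma \ref{lem-stable} (1). So we assume $\dim V_0>0$. Suppose, for a contradiction, that infinitely many steps do not avoid $V_i$.

\begin{step}\label{step1}
In this step we attach log discrepancies to the stratum.

Take a lift $g_i\colon(\widetilde X_i,\widetilde\Delta_i)\to(X_i,\Delta_i)$ as in Lemma \ref{lem-stable}. Let $S_0$ be an lc stratum of $(\widetilde X_0,\widetilde\Delta_0)$ that is minimal among those mapped onto $V_0$, and put $d=\dim S_0$. Its strict transform $S_i$ on $\widetilde X_i$ is minimal among the lc strata mapped onto $V_i$. Adjunction defines a dlt pair $(S_i,\Delta_{S_i})$. By minimality, every lc center of this pair is mapped into $N_i$.

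For a test or a prime divisor $v$ over $S_0$, put $a_i(v)=\ld(v;S_i,\Delta_{S_i})$. We claim that
\begin{equation}\label{eq-F}
a_{i+1}(v)-a_i(v)=v(F_i).
\end{equation}
Indeed, take a common resolution of $\widetilde X_i$ and $\widetilde X_{i+1}$ that is biholomorphic over the general point of $S_i$. The pullbacks of the two log canonical divisors differ by the pullback of $F_i$, whose support does not contain the strict transform of $S_i$. Restricting to this strict transform gives \eqref{eq-F}.

By Lemma \ref{lem-step}, we have $a_i(v)\leq a_{i+1}(v)$, with strict inequality exactly when $v$ is centered in $C_i$. The steps identify neighborhoods of $N_i$ and $N_{i+1}$. Hence, if $v$ is centered in $N_i$ for some $i$, then it is centered in all $N_i$ and the sequence $a_i(v)$ is constant.
\end{step}

\begin{step}\label{step2}
In this step we show that, after discarding finitely many steps,
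\begin{equation}\label{eq-codim1}
a_0(Q)=a_i(Q)\quad\text{for all $i$ and all prime divisors $Q$ on $S_i$.}
\end{equation}
This is the usual argument with the difficulty (cf.~\cite{Fuj07}, \cite[Subsection 3.6]{EH24}).

Let $\mathcal Q$ be the set of prime divisors $Q$ over $S_0$ that are not centered in $N_0$ and satisfy $a_0(Q)<1$. This set is finite. To see this, take a crepant log resolution of $(S_0,\Delta_{S_0})$ and delete the boundary components of coefficient one. These components lie over $N_0$, so the log discrepancies of the members of $\mathcal Q$ do not change. The resulting log smooth sub-klt pair has finitely many divisors of log discrepancy less than one over the compact set $W$ (cf.~\cite[Proposition 2.36]{KM98}).

By the formula for the different, the coefficients of all $\Delta_{S_i}$ lie in one set satisfying the descending chain condition. Therefore, if $Q\in\mathcal Q$ is a divisor on infinitely many $S_i$, then the non-decreasing sequence $a_i(Q)$ is eventually constant. Choose $j$ such that these sequences are constant for $i\geq j$ and the other members of $\mathcal Q$ do not appear on $S_i$ for $i\geq j$.

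Let $Q$ be a prime divisor on $S_i$ with $i\geq j$. If $a_j(Q)<a_i(Q)$, then $a_0(Q)<a_i(Q)\leq1$ and $Q$ is not centered in $N_0$. Thus $Q\in\mathcal Q$, contrary to the choice of $j$. So $a_j(Q)=a_i(Q)$. We may increase $j$ so that $V_j$ is of big type. Starting the MMP from $X_j$, we may assume that \eqref{eq-codim1} holds and that $V_0$ is of big type.

We call an $\R$-Cartier divisor $L$ on $X_0$ {\em admissible} if $V_0\not\subset\Supp L$. Its strict transform $L_i$ on $X_i$ is $\R$-Cartier and does not contain $V_i$ in its support, so the pullback $L_i|_{S_i}$ is defined as a divisor. Let $Q$ be a prime divisor on $S_i$. By \eqref{eq-codim1} and Step \ref{step1}, the map $X_0\dashrightarrow X_i$ is biholomorphic at the general point of the center of $Q$. Hence
\begin{equation}\label{eq-ord}
\ord_Q(L_i)=\ord_Q(L)\quad\text{for all admissible $L$.}
\end{equation}
In particular, if $L$ is Cartier, then $L_i|_{S_i}$ has integral coefficients, so it is a $\Q$-Cartier Weil divisor.
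\end{step}

\begin{step}\label{step3}
In this step we fix divisors on $X_0$ and a resolution of $S_0$.

Choose an admissible divisor $D\sim_\R K_{X_0}+\Delta_0$. The pullbacks of $D_i$ and $D_{i+1}$ to the graph differ by $F_i$. So \eqref{eq-F} gives
\begin{equation}\label{eq-D}
v(D_j)-v(D_i)=a_i(v)-a_j(v)\qquad(j\leq i).
\end{equation}
Choose admissible Cartier divisors $L^1,\dots,L^r$ whose classes span $N^1(X_0/Y;W)$, and let $\Lambda$ be the group that they generate.

Since $V_0$ is of big type, there are $c\in\R$ and an admissible divisor $A$ such that $0\leq A\leq\Delta_0$ and $(A+cD)|_{V_0^\nu}$ is big over $Y$. For a small $\epsilon>0$, each $(A+cD\pm\epsilon L^k)|_{V_0^\nu}$ is $\R$-linearly equivalent to an effective divisor. Pulling back to $S_0$, we obtain effective $\R$-Cartier divisors
\[
M^{k,\pm}=(A+cD\pm\epsilon L^k)|_{S_0}+P^{k,\pm},
\]
where $P^{k,\pm}$ is a real combination of divisors of meromorphic functions. The same functions define a divisor $P_i^{k,\pm}$ on $S_i$. We put
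\[
M_i^{k,\pm}=(A_i+cD_i\pm\epsilon L_i^k)|_{S_i}+P_i^{k,\pm}.
\]
By \eqref{eq-ord}, we have $\ord_Q(M_i^{k,\pm})=\ord_Q(M^{k,\pm})\geq0$ for every prime divisor $Q$ on $S_i$. Thus $M_i^{k,\pm}$ is effective.

Take a log resolution $T\to S_0$, and let $K_T+\Delta_T$ be the pullback of $K_{S_0}+\Delta_{S_0}$. We may assume that $\Delta_T$ and the pullbacks of all $M^{k,\pm}$ are supported on a reduced simple normal crossing divisor $\Sigma$. Fix $\delta\in(0,1)$ such that every coefficient of $\Delta_T$ other than one is at most $1-\delta$. Fix $\beta>0$ such that the pullback of every $M^{k,\pm}$ is at most $\beta\Sigma$.

The components of $\Delta_T$ of coefficient one lie over $N_0$. Hence, for every test $v$ not centered in $N_0$, Lemma \ref{lem-snc} gives
\begin{equation}\label{eq-T}
a_0(v)\geq\delta\ld(v;T)>0,\qquad v(M^{k,\pm})\leq\beta\ld(v;T).
\end{equation}
\end{step}

\begin{step}\label{step4}
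In this step we attach a test to each step that does not avoid the stratum.

Let $I$ be the infinite set of $i\geq1$ such that $X_{i-1}\dashrightarrow X_i$ does not avoid $V_{i-1}$. Fix $i\in I$. The strata $V_{i-1}$ and $V_i$ have the same image in $Z_{i-1}$. So there is a point $s_i\in(S_i)_W$ whose image in $Z_{i-1}$ lies in $C_{i-1}$. Put $x_i=g_i(s_i)$. Since the step avoids $N_{i-1}$, we have $x_i\notin N_i$. Therefore $(S_i,\Delta_{S_i})$ is klt at $s_i$.

We check that $\Theta_i:=\Delta_{S_i}-A_i|_{S_i}$ is effective near $s_i$. A $g_i$-exceptional prime divisor through $s_i$ lies in $\lfloor\widetilde\Delta_i\rfloor$. It contains $S_i$, because otherwise it would cut out an lc center of $(S_i,\Delta_{S_i})$ through $s_i$. Its image thus contains $V_i$, so it is not a component of $g_i^*A_i$. Hence $g_i^*A_i\leq\widetilde\Delta_i$ near $s_i$. There, $S_i$ is an lc stratum of the dlt pair $(\widetilde X_i,\widetilde\Delta_i-g_i^*A_i)$, and adjunction shows that $\Theta_i\geq0$.

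We apply Proposition \ref{prop-integral} to $(S_i,\Theta_i)$, the point $s_i$, and the Weil divisors $L_i^k|_{S_i}$. We get a test $v_i$ centered at $s_i$ such that
\begin{equation}\label{eq-test}
a_i(v_i)+v_i(A_i)\leq d,\qquad v_i(L_i^k)\in\Z\quad(1\leq k\leq r).
\end{equation}
The test $v_i$ is centered in $C_{i-1}$ and is not centered in $N_0$. By Step \ref{step1}, \eqref{eq-T}, and \eqref{eq-test},
\begin{equation}\label{eq-chain}
0<a_0(v_i)\leq a_j(v_i)<a_i(v_i)\leq d\quad(j<i),\qquad \ld(v_i;T)\leq d/\delta.
\end{equation}
\end{step}

\begin{step}\label{step5}
For $i\in I$ and an admissible divisor $L$, we put
\[
\ell_i(L)=v_i(L)-v_i(L_i).
\]
In this step we show that the restrictions $\ell_i|_\Lambda$ form a finite set.

The function $\ell_i$ is linear, and it vanishes on admissible principal divisors. Since $L^k$ is Cartier, \eqref{eq-test} shows that $\ell_i(L^k)\in\Z$. By \eqref{eq-D}, \eqref{eq-test}, and \eqref{eq-chain}, we have
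\[
0\leq\ell_i(D)\leq d,\qquad \ell_i(A)\geq-v_i(A_i)\geq-d.
\]
On the other hand, $M_i^{k,\pm}$ is effective. So \eqref{eq-T} and \eqref{eq-chain} give
\[
\ell_i(A+cD\pm\epsilon L^k)=v_i(M^{k,\pm})-v_i(M_i^{k,\pm})\leq\beta d/\delta.
\]
Combining these inequalities, we obtain
\[
\epsilon\,|\ell_i(L^k)|\leq d\,\bigl(\beta/\delta+1+|c|\bigr).
\]
Thus the integers $\ell_i(L^k)$ are bounded. Replacing $I$ by an infinite subset, we may assume that $\ell_i|_\Lambda$ is a homomorphism $\ell\colon\Lambda\to\Z$ independent of $i\in I$.
\end{step}

\begin{step}\label{step6}
In this step we derive a contradiction.

Fix $j\in I$. By Lemma \ref{lem-stable} (3), the classes of $L_j^1,\dots,L_j^r$ span $N^1(X_j/Y;W)$. The ample cone is open, so there is $H^j\in\Lambda$ whose strict transform on $X_j$ is Cartier and very ample over $Y$. Choose an effective divisor on $X_j$ that is linearly equivalent to this strict transform and does not pass through $x_j$. Let $G^j$ be its strict transform on $X_0$. Since $X_0\dashrightarrow X_j$ is small, $G^j$ is an effective admissible Cartier divisor with $G^j\sim H^j$. We have $v_j(G_j^j)=0$, and hence
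\begin{equation}\label{eq-diag}
v_j(G^j)=\ell_j(G^j)=\ell(H^j).
\end{equation}

Take $t>0$ such that $G_j^j+tD_j$ is ample over $Y$. Let $i\in I$ with $i>j$. We apply Lemma \ref{lem-neg} to this ample divisor and the map $X_j\dashrightarrow X_i$, and we evaluate $v_i$. This gives
\[
v_i(G_i^j)+t\,v_i(D_i)\geq v_i(G_j^j)+t\,v_i(D_j).
\]
Since $G_j^j\geq0$, it follows from \eqref{eq-D} and \eqref{eq-chain} that
\[
v_i(G_i^j)\geq t\bigl(a_i(v_i)-a_j(v_i)\bigr)>0.
\]
Together with \eqref{eq-diag}, this shows that
\[
v_i(G^j)=\ell(H^j)+v_i(G_i^j)>v_j(G^j)\qquad\text{for all $j<i$ in $I$.}
\]
But $\ld(v_i;T)\leq d/\delta$ for all $i\in I$. This contradicts Proposition \ref{prop-noether}, applied to the pullbacks of the divisors $G^j$ to $T$.
\end{step}

This completes the proof.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm-key}]
Suppose that infinitely many $(X_i,\Delta_i)$ are of log big type. We may assume (1)--(3) of Lemma \ref{lem-stable}. There are finitely many lc strata. By Theorem \ref{thm-special} and induction on the dimension of the strata, each of them is avoided by all but finitely many steps. This is impossible for the stratum $X_i$, which no step avoids.
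\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ample}]
Let $A'\sim_\R A$ be a general effective divisor with small coefficients. Then $(X,B+A')$ is lc, and $\Supp A'$ contains none of its lc centers. The pairs $(X,B+A)$ and $(X,B+A')$ have the same MMP. By Lemma \ref{lem-persist} with $c=0$, all pairs in a $(K_X+B+A')$-MMP are of log big type. So every MMP terminates by Theorem \ref{thm-key}.

An MMP that cannot be continued ends with a log minimal model or a Mori fiber space. In the first case, $(X,B+A)$ has a good minimal model by \cite[Theorem 1.3]{EH26}. The log canonical divisors of any two weak lc models have the same pullback to a common resolution (\cite[Lemma 3.3]{EH24}). Hence our model is good.

Consider the rooted tree whose vertices are the finite $(K_X+B+A)$-MMP, taken up to isomorphism of germs over $W$, and whose edges add one step. By Lemma \ref{lem-rays}, each vertex has finitely many successors. We have shown that there is no infinite path. By K\"onig's lemma, the tree is finite. The remaining assertions follow.
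\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-anti}]
Apply Lemma \ref{lem-persist} with $A=0$ and $c=1$, and then apply Theorem \ref{thm-key}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-scaling}]
Consider an infinite MMP with scaling of a $\pi$-ample divisor $H$. Replacing $H$ in its $\R$-linear equivalence class, we may assume that $H\geq0$ and that $(X,\Delta+H)$ is lc. The nef thresholds $\lambda_i>0$ are non-increasing (\cite[Theorem 3.12]{EH24}). Let $\lambda$ be their limit.

If $\lambda>0$, take $0<t<\min\{\lambda,1\}$. On both sides of the $i$-th step, the strict transform of $K_X+\Delta+tH$ is numerically equivalent over $Z_i$ to that of $(1-t/\lambda_i)(K_X+\Delta)$. So the sequence is a $(K_X+\Delta+tH)$-MMP, contrary to Theorem \ref{thm-ample}.

If $\lambda=0$, then $K_X+\Delta$ is $\pi$-pseudo-effective, because every $K_X+\Delta+\lambda_iH$ is. By hypothesis, $(X,\Delta)$ has a log minimal model. By \cite[Theorem 3.15]{EH24}, if a pair has a weak lc model and the nef thresholds of an MMP with scaling tend to zero, then one of them is zero. This is a contradiction.
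\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-global}]
Every point of $Y$ has a semianalytic Stein compact neighborhood, and such a set satisfies (P4). So we may assume that $Y$ is Stein and that the compact set is a set $W$ satisfying (P). We construct a $(K_X+\Delta)$-MMP around $W$ passing through pairs $(X'_i,\Delta'_i)$ with crepant bimeromorphic morphisms to $(X_i,\Delta_i)$. We start with $X'_0=X$.

Suppose that $X'_i$ is given. Let $H$ be a general effective $\Q$-divisor on $Z_i$ that is $\Q$-linearly equivalent to a large multiple of a Cartier divisor ample over $Y$. We denote its pullbacks by the same letter. Then $(X'_i,\Delta'_i+H)$ is lc, and $(X_{i+1},\Delta_{i+1}+H)$ is a weak lc model of it whose log canonical divisor is ample over $Y$.

Run a $(K_{X'_i}+\Delta'_i+H)$-MMP. By \cite[Lemma 3.14]{EH24}, it takes place over $Z_i$ and is a $(K_{X'_i}+\Delta'_i)$-MMP. It terminates by Theorem \ref{thm-ample}. Since $K_{X'_i}+\Delta'_i+H$ is big over $Y$, it ends with a log minimal model $X'_{i+1}$. By \cite[Lemma 3.3]{EH24} and ampleness, the map $X'_{i+1}\dashrightarrow X_{i+1}$ is a crepant morphism.

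If $X_i\to Z_i$ is not biholomorphic over any neighborhood of $W$, then it contracts a curve over $W$. In this case $K_{X'_i}+\Delta'_i+H$ is not nef over $W$, so $X'_i\dashrightarrow X'_{i+1}$ contains at least one step. By Theorem \ref{thm-ample}, this happens for only finitely many $i$.
\end{proof}

\end{document}
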